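\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Optimal approximation of stochastic integrals]{Optimal approximation of stochastic integrals along deterministic and random time nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{scriptsize}
\subsection*{Abstract}
For every increasing $H:[0,1)\to[0,\infty)$ and every $n$ we determine
$$
A_n(H)=\inf_{0=t_0<\dots<t_n=1}\Big(\sum_{i=1}^n\int_{t_{i-1}}^{t_i}(t_i-t)H^2(t)\,dt\Big)^{1/2}
$$
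up to absolute constants, in terms of the decreasing rearrangement of $(1-t)H(t)$. This extends Sepp\"al\"a's characterization of the rate $n^{-1/2}$ in the approximation of stochastic integrals to all rates. We prove the corresponding formula for arbitrary nets of stopping times with at most $n$ steps on average, and in dimension one we find the limit of $\sqrt n$ times the error in both problems. An example shows that stopping times can give the rate $n^{-1/2}$ while the best deterministic nets converge arbitrarily slowly.

\medskip\noindent
\textit{Keywords}: Non-linear approximation; Stochastic integrals; Stopping times; $K$-functional

\noindent
\textit{Mathematics Subject Classification}: 41A25; 60H05; 60G40
\end{scriptsize}
\smallskip
\hrule
\bigskip

\section{Introduction}

This paper is about the smallest mean square error with which a stochastic integral can be replaced by a sum of $n$ terms. Let $dX_t=\sigma(X_t)dW_t$, let $Z=f(X_1)$ be square integrable, and put $F(t,x)=\E(Z\,|\,X_t=x)$. Under the assumptions of Section 4 we have $Z=\E Z+\int_0^1F_x(t,X_t)dX_t$. We want to minimize
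\begin{equation}\label{err}
\Big\|Z-\E Z-\sum_{i=1}^{N}v_{i-1}(X_{\tau_i}-X_{\tau_{i-1}})\Big\|_{L_2}
\end{equation}
over nets $0=\tau_0<\dots<\tau_N=1$ and $\mathcal F_{\tau_i}$-measurable weights $v_i$. We consider two versions of this problem.
\begin{enumerate}
\item[(a)] The net is deterministic and $N=n$. The infimum is denoted by $a_n^X(Z)$. It is the risk of a hedger who fixes the trading dates in advance.
\item[(b)] The $\tau_i$ are stopping times and $\E N\le n$. The infimum is denoted by $b_n^X(Z)$. Here the hedger watches the market and has a budget for the expected number of trades.
\end{enumerate}
Both versions are governed by
$$
\Gamma_t:=(\sigma^2F_{xx})(t,X_t)\qquad\text{and}\qquad H(t):=\|\Gamma_t\|_{L_2}.
$$

We recall what is known. By the work of C.~and S.~Geiss \cite{GG04} and of S.~Geiss and Hujo \cite{GH}, the function $H$ is increasing, $a_n^X(Z)$ is equivalent to $A_n(H)$, and fractional smoothness of $Z$ gives the rate $n^{-1/2}$. Hujo \cite{Hujo} showed that in general the convergence can be arbitrarily slow. Sepp\"al\"a \cite[Theorem 2.3]{S} proved that $A_n(H)=O(n^{-1/2})$ exactly when $H$ is integrable. For slower rates he gave sufficient pointwise conditions on $H$ \cite[Theorem 2.5]{S} and a general upper bound, whose sharpness he left open \cite[Remark 3.4]{S}.

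For the Brownian motion and the geometric Brownian motion, C.~and S.~Geiss \cite{GG06} proved that $n$ stopping times cannot beat the rate $n^{-1/2}$ unless $f$ is affine. Fukasawa \cite{F11,F14} found, for general semimartingale integrands, the asymptotic lower bound which here reads $(6n)^{-1/2}\E\int|\Gamma_t|dt$. In \cite{F14} it is proved for locally uniformly convergent schemes satisfying a uniform integrability condition, and it is attained by hitting times under boundedness assumptions. Further asymptotic results are due to Gobet and Landon \cite{GL} and to Cai, Rosenbaum and Tankov \cite{CRT}. S.~Geiss and Toivola \cite{GT} gave a non-asymptotic description of the error along a given random net, provided that each $\tau_i$ is $\mathcal F_{\tau_{i-1}}$-measurable.

This leaves the question of the size of the two optimal errors for a given $Z$ and a given $n$. We show that one functional answers it in both cases. For a function $\varphi$ with decreasing rearrangement $\varphi^*$ let
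\begin{equation}\label{K}
K_n(\varphi):=\frac1{\sqrt n}\int_0^n\varphi^*(s)\,ds+\Big(\int_n^\infty\varphi^*(s)^2ds\Big)^{1/2}.
\end{equation}
Our main results, Theorems \ref{main1} and \ref{main2}, give
$$
a_n^X(Z)\sim_c K_n\big((1-t)\|\Gamma_t\|_{L_2}\big),\qquad
b_n^X(Z)\sim_c K_n\big((1-t)|\Gamma_t|\big)
$$
for all $n\ge2$, with $c$ depending only on $\sigma$. The rearrangements are taken with respect to $\frac{dt}{1-t}$ and $\frac{dt}{1-t}\otimes\mathbb P$. Moreover, in $[0,\infty]$,
$$
\lim_{n\to\infty}\sqrt n\,A_n(H)=\frac1{\sqrt2}\int_0^1\|\Gamma_t\|_{L_2}dt,\qquad
\lim_{n\to\infty}\sqrt n\,b_n^X(Z)=\frac1{\sqrt6}\int_0^1\|\Gamma_t\|_{L_1}dt.
$$
The constant $1/\sqrt6$ is Fukasawa's. What is new in the second limit is that it needs no boundedness assumption on the integrand and no convergence or uniform integrability assumption on the schemes.

Several ingredients come from elsewhere. The expression \eqref{K} is Holmstedt's formula \cite{Ho} for the $K$-functional of the couple $(L_2,L_1)$, and describing non-linear approximation by such functionals is a classical theme \cite{DV}. Nets that equidistribute a density go back to Sacks and Ylvisaker \cite{SY} and are used in \cite{S}. The function $u\mapsto\psi(u^2)$ behind Lemma \ref{ito} is the quartic known from problems with small fixed transaction costs, see \cite{AMS,CRT}. Our main new step is to apply it on the random scale $R$ defined in \eqref{R}. Lemma \ref{zeta} bounds the fluctuations of this scale by the quantity being estimated, and this makes the argument non-asymptotic.

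Section 2 states the results and Section 3 proves them. Section 4 applies them to one-dimensional diffusions and shows that random nets can improve the rate. Section 5 treats the $d$-dimensional (geometric) Brownian motion, with constants independent of $d$.

\section{Results}

We write $A\sim_cB$ if $A/c\le B\le cA$. The symbol $|\cdot|$ is the Euclidean norm of a vector or the Hilbert--Schmidt norm of a matrix. For a measurable $\varphi\ge0$ on a $\sigma$-finite measure space with measure $\nu$ we put $\varphi^*(s):=\inf\{y\ge0:\nu(\varphi>y)\le s\}$ and define $K_n(\varphi)$ by \eqref{K}. The interval $[0,1)$ carries the measure $\mu(dt):=dt/(1-t)$.

\begin{definition}
Let $\mathcal T_n$ be the set of nets $\tau=(t_i)_{i=0}^n$ with $0=t_0<\dots<t_n=1$. For an increasing $H:[0,1)\to[0,\infty)$ let
$$
A(H,\tau):=\Big(\sum_{i=1}^n\int_{t_{i-1}}^{t_i}(t_i-t)H^2(t)\,dt\Big)^{1/2},\qquad
A_n(H):=\inf_{\tau\in\mathcal T_n}A(H,\tau),
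$$
and let $h(t):=(1-t)H(t)$, considered on $([0,1),\mu)$.
\end{definition}

\begin{theorem}\label{main1}
For every increasing $H:[0,1)\to[0,\infty)$ the following hold in $[0,\infty]$.
\begin{enumerate}
\item $\frac18K_n(h)\le A_n(H)\le\sqrt2\,K_n(h)$ for all $n\ge1$.
\item $\displaystyle\sup_n\sqrt nA_n(H)=\lim_{n\to\infty}\sqrt nA_n(H)=\frac1{\sqrt2}\int_0^1H(t)\,dt$.
\end{enumerate}
\end{theorem}

Part (2) turns the equivalence in \cite[Theorem 2.3]{S} into an identity, by a small refinement of the proof given there.

For random nets, let $W$ be a $d$-dimensional Brownian motion with its augmented filtration $(\mathcal F_t)$. The next definition lists the properties of the integrand that we use.

\begin{definition}\label{track}
A \emph{tracking problem with constant $L$} consists of continuous adapted processes on $[0,1)$, namely $\Delta$ with values in $\R^d$ and $\Sigma,\Gamma$ with values in $\R^{d\times d}$, with two properties.
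\begin{enumerate}
\item[(T1)] $\Gamma$ is a square integrable martingale on each $[0,T]$, $T<1$, and $\E\int_0^1(1-t)|\Gamma_t|^2dt<\infty$.
\item[(T2)] There are progressively measurable matrices $\kappa^0,\dots,\kappa^d$ with $\sum_{j=0}^d|\kappa_t^jx|^2\le L^2|x|^2$ for $x\in\R^d$, such that for every $v\in\R^d$ the process $D=\Sigma(\Delta-v)$ satisfies
\begin{equation}\label{dD}
dD_t=\Gamma_t\,dW_t+\kappa_t^0D_t\,dt+\sum_{j=1}^d\kappa^j_tD_t\,dW^j_t.
\end{equation}
\end{enumerate}
We put $g(t,\omega):=(1-t)|\Gamma_t(\omega)|$, considered with the measure $\mu\otimes\mathbb P$, and $\mathcal I:=\E\int_0^1|\Gamma_t|\,dt\in[0,\infty]$.
\end{definition}

\begin{definition}\label{scheme}
A \emph{scheme} $(\tau,v)$ consists of stopping times $(\tau_i)_{i\ge0}$ and $\mathcal F_{\tau_i}$-measurable random vectors $v_i$. We require that $N:=\inf\{i:\tau_i=1\}$ is a.s.\ finite, that $0=\tau_0<\dots<\tau_N$, and that $\tau_i=1$ for $i\ge N$. With $D_t:=\Sigma_t(\Delta_t-v_{i-1})$ for $\tau_{i-1}\le t<\tau_i$, let
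$$
B(\tau,v):=\Big(\E\int_0^1|D_t|^2dt\Big)^{1/2},\qquad B_n:=\inf\{B(\tau,v):\E N\le n\}.
$$
\end{definition}

\begin{theorem}\label{main2}
There is a constant $c=c(L)\geq1$, independent of $d$, such that every tracking problem with constant $L$ satisfies the following.
\begin{enumerate}
\item $B_n\sim_cK_n(g)$ for all $n\ge2$, and $\sup_{n\ge2}\sqrt nB_n\sim_c\mathcal I$.
\item $\liminf_n\sqrt nB_n\ge\mathcal I/\sqrt6$. If $d=1$, then $\lim_n\sqrt nB_n=\mathcal I/\sqrt6$.
\end{enumerate}
\end{theorem}

\begin{remark}
The upper bounds by $K_n$ are attained by explicit nets. Let $\lambda$ be a suitable constant multiple of $K_n/\sqrt n$. In Theorem \ref{main1} one equidistributes the density $\min\{(1-t)H^2(t),\lambda H(t)\}$. In Theorem \ref{main2} one resets the weight to $\Delta_t$ whenever
$$
|D_t|^2=\sqrt6\,\lambda\big(|\Gamma_t|^2+\lambda^2(1-t)^{-2}\big)^{1/2}.
$$
\end{remark}

\begin{corollary}\label{rates}
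Let $(e_n,\varphi)$ be either $(A_n(H),h)$ with $A_1(H)<\infty$, or $(B_n,g)$. Let $\beta\in(0,1)$ and $p:=2/(1+\beta)$.
\begin{enumerate}
\item $e_n=O(n^{-\beta/2})$ if and only if $\sup_{s>0}s^{1/p}\varphi^*(s)<\infty$.
\item $e_n\sim_cn^{-\beta/2}$ for some $c$ and all $n\ge2$ if and only if $\varphi^*(s)\sim_{c'}s^{-1/p}$ for some $c'$ and all $s\ge1$.
\item $\sum_{n\ge2}\frac1n(n^{\beta/2}e_n)^p<\infty$ if and only if $\varphi\in L_p$.
\end{enumerate}
\end{corollary}

For $H_\alpha(t):=(1-\log(1-t))^{-\alpha}/(1-t)$ with $\frac12<\alpha<1$ we have $h^*(s)=(1+s)^{-\alpha}$, so we recover the rate $n^{1/2-\alpha}$ of \cite[Theorem 2.5]{S}.

\begin{remark}
The question in \cite[Remark 3.4]{S} is whether the bound
$$
A_n^2(H)\le\inf_{0<T<1}\Big[\frac1{n-1}\Big(\int_0^TH(t)\,dt\Big)^2+\int_T^1(1-t)H^2(t)\,dt\Big]
$$
can be reversed up to a constant. It cannot, even if the constant may depend on $H$. Let $k_j:=2^{2^j}$, $T_j:=1-e^{-k_j}$, $\tilde H:=\sum_{j\ge1}2^{-j}e^{k_j}1_{[T_j,1)}$ and $H:=H_{3/4}+\tilde H$. Since $\int_0^1\tilde H\,dt=1$, taking the union of two nets gives
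$$
A_{2n}(H)\le A_n(H_{3/4})+A_n(\tilde H)=O(n^{-1/4}).
$$
Now let $n=\sqrt{k_j}$ with $j$ large. If $T\le T_j$, the second term in the bracket is at least $4^{-j}/2$. If $T>T_j$, then $\int_0^TH\,dt\ge4((1+k_j)^{1/4}-1)\ge\sqrt n$, so the first term is at least $1$. Hence the infimum is at least $4^{-j}/2=\frac18(\log_2n)^{-2}$.
\end{remark}

\section{Proof}

For both theorems we charge a price $\lambda^2$ for each interior point of the net and compare the total cost with
$$
\Phi_\varphi(\lambda):=\int\min\{\varphi^2,\lambda\varphi\}\,d\nu=\int_0^\infty\min\{\varphi^*(s)^2,\lambda\varphi^*(s)\}\,ds .
$$
The first lemma leads from $\Phi_\varphi$ back to $K_n(\varphi)$.

\begin{lemma}\label{Phi}
Let $K:=K_n(\varphi)$. If $K=\infty$, then $\Phi_\varphi(\lambda)=\infty$ for all $\lambda>0$. If $0<K<\infty$ and $\ell:=K/\sqrt n$, then
$$
\Phi_\varphi(r\ell)\le rK^2\quad(r\ge1),\qquad \Phi_\varphi(r\ell)\ge\tfrac12rK^2\quad(0<r\le1).
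$$
\end{lemma}

\begin{proof}
Write $K=x+y$ for the two terms in \eqref{K}. Suppose that $\Phi_\varphi(\lambda)<\infty$. Then $\sqrt n\,x\le n\lambda+\Phi_\varphi(\lambda)/\lambda<\infty$, so $\varphi^*(n)<\infty$, and $y^2\le\max\{1,\varphi^*(n)/\lambda\}\Phi_\varphi(\lambda)<\infty$. This proves the first claim.

Since $\Phi_\varphi(\lambda)/\lambda$ is decreasing, it suffices to prove the inequalities for $r=1$. Splitting the integral at $s=n$ gives $\Phi_\varphi(\ell)\le Kx+y^2\le K^2$. For $s\ge n$ we have $\varphi^*(s)\le x/\sqrt n\le\ell$, and for $s<n$ we use $\min\{z^2,\ell z\}\ge\ell z-\ell^2/4$. Thus
\[
\Phi_\varphi(\ell)\ge Kx-\tfrac14K^2+y^2=\tfrac12K^2+(y-\tfrac12K)^2.\qedhere
\]
\end{proof}

For deterministic nets put $\rho_\lambda(t):=\min\{(1-t)H^2(t),\lambda H(t)\}$, so that $\Phi_h(\lambda)=\int_0^1\rho_\lambda\,dt$.

\begin{lemma}\label{detup}
If $0<\Phi_h(\lambda)\le n\lambda^2/2$, then $A_n^2(H)\le\Phi_h(\lambda)$.
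\end{lemma}

\begin{proof}
Choose $\tau\in\mathcal T_n$ such that $\rho_\lambda$ has the same integral over all its intervals. This integral is at most $\lambda^2/2$. We claim that $(t_i-t)H(t)\le\lambda$ for $t\in[t_{i-1},t_i)$. Otherwise $\delta:=\lambda/H(t)<t_i-t$. As $H$ is increasing, $\rho_\lambda(s)\ge(t+\delta-s)H^2(t)$ on $[t,t+\delta]$, and $\rho_\lambda>0$ on $(t+\delta,t_i)$. Hence $\int_t^{t_i}\rho_\lambda\,ds>\lambda^2/2$, a contradiction. The claim gives $(t_i-t)H^2(t)\le\rho_\lambda(t)$, and we integrate.
\end{proof}

\begin{lemma}\label{detlow}
For all $n\ge1$ and $\lambda>0$ one has $A_n^2(H)+n\lambda^2\ge\frac1{12}\Phi_h(6\lambda)$.
\end{lemma}

\begin{proof}
Let $I_k:=[1-2^{-k},1-2^{-k-1})$ and $z_k:=2^{-k-1}H(1-2^{-k})$ for $k\ge0$. Let $\tau\in\mathcal T_n$ have $n_k$ points in the interior of $I_k$. They cut $I_k$ into $n_k+1$ pieces, so by the Cauchy--Schwarz inequality $I_k$ contributes at least $z_k^2/(2n_k+2)$ to $A^2(H,\tau)$. Since $2n_k+2\le4n_k$ when $n_k\ge1$,
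$$
\frac{z_k^2}{2n_k+2}+\lambda^2n_k\ge\min\{\tfrac12z_k^2,\lambda z_k\}.
$$
For $k\ge1$ we have $H\le H(1-2^{-k})$ on $I_{k-1}$, and therefore
$$
\int_{I_{k-1}}\rho_{6\lambda}\,dt\le\min\{6z_k^2,12\lambda z_k\}.
$$
Now sum over $k\ge1$ and use $\sum_kn_k\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We may assume $H\not\equiv0$.

(1) Let $K=K_n(h)$. If $K=\infty$, then $A_n(H)=\infty$ by Lemmas \ref{Phi} and \ref{detlow}. Otherwise let $\ell=K/\sqrt n$. For $\lambda=2\ell$ we have $\Phi_h(\lambda)\le2K^2=n\lambda^2/2$, so Lemma \ref{detup} gives $A_n^2(H)\le2K^2$. For $\lambda=\ell/8$, Lemma \ref{detlow} gives $A_n^2(H)\ge K^2/32-K^2/64=K^2/64$.

(2) As $H$ is increasing,
$$
\int_a^b(b-t)H^2(t)\,dt\le\int_a^bH(t)\int_t^bH(s)\,ds\,dt=\frac12\Big(\int_a^bH\,dt\Big)^2.
$$
If $H$ is integrable, the net that equidistributes $H$ therefore gives $\sqrt{2n}\,A_n(H)\le\int_0^1H\,dt$.

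Conversely, fix $0=u_0<\dots<u_m<1$. Adding these points to $\tau\in\mathcal T_n$ gives a net $(t_i')$ with at most $n+m$ intervals and does not increase $A(H,\tau)$. By monotonicity and the Cauchy--Schwarz inequality,
$$
\sum_jH(u_{j-1})(u_j-u_{j-1})\le\sum_iH(t'_{i-1})(t_i'-t'_{i-1})\le\sqrt{2(n+m)}\,A(H,\tau).
$$
Take the infimum over $\tau$, then the lower limit in $n$, and then the supremum over $(u_j)$.
\end{proof}

We turn to Theorem \ref{main2}. Until the end of its proof, $C$ denotes constants depending only on $L$. Write $d\Gamma=\sum_j\eta^jdW^j$ and $|\eta|^2=\sum_j|\eta^j|^2$. Fix $\lambda>0$ and $M\ge1$, let $\Lambda:=M\lambda$, and put
\begin{equation}\label{R}
m_t:=\frac{\Lambda}{1-t},\qquad R:=\sqrt{|\Gamma|^2+m^2},\qquad\theta:=\frac{m^2}{R^2},\qquad\zeta:=\frac{|\eta|}{R}.
\end{equation}
Let $Q_T:=\E\int_T^1|\Gamma|^2R^{-1}dt$ and $Q:=Q_0$. Then $Q$ is the integral of $g^2/\sqrt{g^2+\Lambda^2}$ with respect to $\mu\otimes\mathbb P$. Hence
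\begin{equation}\label{Q}
\tfrac1{\sqrt2}\Phi_g(\Lambda)\le\Lambda Q\le\Phi_g(\Lambda)<\infty,\qquad\text{and}\qquad Q\uparrow\mathcal I\ \text{ as }\Lambda\downarrow0.
\end{equation}

\begin{lemma}\label{zeta}
For $0\le T<1$ one has $\E\int_T^1\zeta^2dt\le\pi Q_T/\Lambda$.
\end{lemma}

\begin{proof}
The process $G:=\Gamma/m$ satisfies $dG=-\frac{G}{1-t}dt+\sum_j\frac{\eta^j}{m}dW^j$. The function $\chi(x):=\int_0^{|x|}\arctan r\,dr$ is smooth on $\R^{d\times d}$ and has a bounded gradient. The eigenvalues of its Hessian are $(1+|x|^2)^{-1}$ in the radial direction and $|x|^{-1}\arctan|x|\ge(1+|x|^2)^{-1}$ in the other directions. Since $m^2(1+|G|^2)=R^2$ and $\chi\ge0$, It\^o's formula gives, for $T<T'<1$,
$$
\frac12\E\int_T^{T'}\zeta^2dt\le\E\chi(G_{T'})+\E\int_T^{T'}|G|\arctan|G|\,\frac{dt}{1-t}.
$$
The last term is at most $\frac\pi2Q_T/\Lambda$, because $\arctan r\le\frac\pi2r/\sqrt{1+r^2}$. Moreover $\chi(x)\le|x|^2$, and $\int_0^1\E|G_t|^2\mu(dt)<\infty$ by (T1). Hence $\E\chi(G_{T'})\to0$ along some sequence $T'\uparrow1$.
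\end{proof}

Given a scheme, we define
$$
U:=\frac{D}{\sqrt{\lambda R}},\qquad V:=|U|^2,\qquad\gamma:=\frac{\Gamma}{\sqrt{\lambda R}},\qquad\Theta:=\E\int_0^1\theta|D|^2dt,
$$
and we abbreviate $B=B(\tau,v)$. The definitions give
\begin{equation}\label{basic}
\lambda^2\E\int_0^1|\gamma|^2dt=\lambda Q,\qquad\lambda^2V|\gamma|^2=(1-\theta)|D|^2,\qquad\frac{\lambda^2V}{1-t}\le\frac{|D|^2}M.
\end{equation}

\begin{lemma}\label{dV}
On each interval $[\tau_{i-1},\tau_i)$ one has
$$
dV=\Big(|\gamma|^2-\frac{\theta V}{1-t}+q_0\Big)dt+(2\gamma^{\top}U+q)\cdot dW,
$$
where $|q_0|\le C\big(V(1+\zeta^2)+\sqrt V(1+\zeta)|\gamma|\big)$ and $|q|\le CV(1+\zeta)$.
\end{lemma}

\begin{proof}
Equation \eqref{dD} is affine in $v$, so after time $\tau_{i-1}$ it also holds for the random vector $v_{i-1}$. Let $P$ be the matrix with columns $\kappa^1D,\dots,\kappa^dD$. Then $|P|\le L|D|$, $|\kappa^0D|\le L|D|$, and
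\begin{align*}
d|D|^2&=\big(|\Gamma+P|^2+2D\cdot\kappa^0D\big)dt+2\big((\Gamma+P)^\top D\big)\cdot dW,\\
dR^{-1}&=R^{-1}\Big(\big(w-\tfrac{\theta}{1-t}\big)dt+u\cdot dW\Big).
\end{align*}
Here $u_j=-\langle\Gamma,\eta^j\rangle/R^2$ and $w=\frac32|u|^2-\frac12\zeta^2$, so that $|u|\le\zeta$ and $|w|\le\zeta^2$. The product rule gives the assertion with $q=2P^\top D/(\lambda R)+Vu$ and
\[
q_0=\frac{2\langle\Gamma,P\rangle+|P|^2+2D\cdot\kappa^0D+2u\cdot(\Gamma+P)^\top D}{\lambda R}+wV.\qedhere
\]
\end{proof}

Let $c_0:=2/\sqrt6$ and $\psi(x):=1-(1-x/\sqrt6)_+^2$ for $x\ge0$.

\begin{lemma}\label{ito}
There is $C_1=C_1(L)$ such that the following holds with $\varepsilon:=C_1/\sqrt M$. For a scheme with $B<\infty$ and $\E N<\infty$ let
$$
\Pi:=\E\sum_{i=1}^{N-1}\big(\psi(V_{\tau_i-})-\psi(V_{\tau_i})\big)-\E\psi(V_0).
$$
Then
\begin{equation}\label{itolow}
\lambda^2\Pi\ge c_0\lambda Q-B^2+\Theta-\varepsilon(\lambda Q+B^2).
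\end{equation}
If $d=1$ and $V<\sqrt6$ on $[0,1)$, then also
\begin{equation}\label{itoup}
\lambda^2\Pi\le c_0\lambda Q-B^2+\Theta+\varepsilon(\lambda Q+B^2).
\end{equation}
\end{lemma}

\begin{proof}
The derivative $\psi'(x)=(c_0-x/3)_+$ is Lipschitz. By the It\^o--Tanaka and occupation times formulas, It\^o's formula therefore applies to $\psi(V)$ between the $\tau_i$, with $\psi''=-\frac131_{[0,\sqrt6)}$. The drift of $\psi(V)$ is $\Xi+\Xi'$, where
\begin{align*}
\Xi&:=\psi'(V)|\gamma|^2+2\psi''(V)|\gamma^\top U|^2,\\
\Xi'&:=\psi'(V)\big(q_0-\tfrac{\theta V}{1-t}\big)+\psi''(V)\big(2q\cdot\gamma^\top U+\tfrac12|q|^2\big).
\end{align*}
Put $\xi:=(\zeta^2+V/(1-t))^{1/2}$. Since $\psi'$ and $\psi''$ vanish on $[\sqrt6,\infty)$, Lemma \ref{dV} gives $|\Xi|\le C|\gamma|^2$ and $|\Xi'|\le C(\xi^2+\xi|\gamma|)$, and the diffusion coefficient of $\psi(V)$ is bounded by $C(|\gamma|+\xi)$. By Lemma \ref{zeta} and \eqref{basic},
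$$
\lambda^2\E\int_0^1\xi^2dt\le\frac{\pi\lambda Q+B^2}M.
$$
So the stochastic integral in It\^o's formula is a martingale, and by the Cauchy--Schwarz inequality $\lambda^2\E\int_0^1|\Xi'|dt\le\varepsilon(\lambda Q+B^2)$ for a suitable $C_1$.

We have $0\le\psi(x)\le\min\{1,x\}$ and $\int_0^1\E V_t\,\mu(dt)<\infty$. Hence $\E\psi(V_T)\to0$ along a sequence $T\uparrow1$. Take expectations in It\^o's formula on $[0,T]$ and pass to the limit along this sequence. The sum of the jumps is dominated by $N$, and we obtain
$$
\Pi=\E\int_0^1(\Xi+\Xi')\,dt.
$$
If $V<\sqrt6$, then $\Xi=(c_0-V/3)|\gamma|^2-\frac23|\gamma^\top U|^2\ge(c_0-V)|\gamma|^2$, with equality for $d=1$. If $V\ge\sqrt6$, then $\Xi=0\ge(c_0-V)|\gamma|^2$. Finally, \eqref{basic} gives
\[
\lambda^2\E\int_0^1(c_0-V)|\gamma|^2dt=c_0\lambda Q-B^2+\Theta.\qedhere
\]
\end{proof}

The \emph{threshold scheme} is defined by $\tau_0:=0$, $v_i:=\Delta_{\tau_i}$ on $\{\tau_i<1\}$, and
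$$
\tau_{i+1}:=1\wedge\inf\big\{t\in(\tau_i,1):|\Sigma_t(\Delta_t-\Delta_{\tau_i})|^2\ge\sqrt6\,\lambda R_t\big\}.
$$

\begin{lemma}\label{thr}
The threshold scheme satisfies $B^2+\lambda^2\E(N-1)\le C\Lambda Q$. In particular, it is a scheme. Moreover, for $0\le T<1$,
\begin{equation}\label{Theta}
\Theta\le C\Lambda\Big(\frac\lambda{1-T}+Q_T\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Delta$ and $\Sigma$ are continuous and $R\ge\Lambda$, the $\tau_i$ increase strictly until they reach $1$ and do not accumulate in $[0,1)$. We have $V_0=0$ and $V<\sqrt6$ on $[0,1)$, and at each $\tau_i\in(0,1)$ the process $V$ jumps from $\sqrt6$ to $0$.

By Lemma \ref{dV}, there is $k=k(L)\ge0$ with $q_0\le kV+C(|\gamma|^2+\zeta^2)$. The diffusion coefficient of $V$ is bounded by $C(1+|\gamma|+\zeta)$ and hence square integrable. Apply It\^o's formula to $e^{-kt}V_t$ on $[T,T']$, take expectations, discard $V_{T'}\ge0$, and let $T'\uparrow1$. With Lemma \ref{zeta} and $\Lambda\ge\lambda$ this gives
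\begin{equation}\label{count}
\E\#\{i:T<\tau_i<1\}+\E\int_T^1\frac{\theta V}{1-t}\,dt\le C\Big(\E V_T+\frac{Q_T}\lambda\Big).
\end{equation}
For $T=0$ we get $\lambda^2\E(N-1)\le C\lambda Q$.

Next, $\theta|D|^2=\lambda V\theta R$ and $\theta R=\theta(m^2+|\Gamma|^2)/R\le\theta m+|\Gamma|^2/R$. So \eqref{count} implies
\begin{equation}\label{tail}
\E\int_T^1\theta|D|^2dt\le\lambda\Lambda\,\E\int_T^1\frac{\theta V}{1-t}dt+\sqrt6\,\lambda Q_T\le C\Lambda(\lambda\E V_T+Q_T).
\end{equation}
For $T=0$ this is $\Theta\le C\Lambda Q$, and \eqref{basic} gives $B^2\le\Theta+\sqrt6\,\lambda Q\le C\Lambda Q$. On $[0,T]$ we have $\theta|D|^2\le\sqrt6\,\lambda m\le\sqrt6\,\lambda\Lambda/(1-T)$. Together with \eqref{tail} this proves \eqref{Theta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $J(\lambda)$ be the infimum of $B^2+\lambda^2\E(N-1)$ over all schemes. Clearly
\begin{equation}\label{dual}
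B_n^2\ge J(\lambda)-n\lambda^2.
\end{equation}
Since $\Pi\le\E(N-1)$ and $\Theta\ge0$, inequality \eqref{itolow} gives, for every $M\ge1$,
\begin{equation}\label{Jlow}
(1+\varepsilon)J(\lambda)\ge(c_0-\varepsilon)\lambda Q.
\end{equation}

(1) Choose $M=M(L)$ with $\varepsilon\le c_0/2$. By \eqref{Q} we have $\lambda Q\ge\Phi_g(\lambda)/(\sqrt2M)$. Use \eqref{Jlow} with this $M$, and Lemma \ref{thr} and \eqref{Q} with $M=1$. We find $c=c(L)\ge1$ such that, for every $\lambda>0$, the threshold scheme with $M=1$ satisfies
$$
c^{-1}\Phi_g(\lambda)\le J(\lambda)\le B^2+\lambda^2\E(N-1)\le c\,\Phi_g(\lambda).
$$
Let $K=K_n(g)$, which is finite as $g\in L_2$, and $\ell=K/\sqrt n$. If $K=0$, then $\Phi_g=0$ and $B_n=0$. Otherwise we apply Lemma \ref{Phi}. For $\lambda=2c\ell$ we have $c\,\Phi_g(\lambda)\le2c^2K^2=n\lambda^2/2$. The threshold scheme then has $\E N\le1+n/2\le n$, so $B_n^2\le2c^2K^2$. For $\lambda=\ell/(4c)$, inequality \eqref{dual} gives
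$$
B_n^2\ge\frac{K^2}{8c^2}-\frac{K^2}{16c^2}=\frac{K^2}{16c^2}.
$$
The claim on the supremum follows from $\mathcal I=\int_0^\infty g^*ds$ and $\int_0^ng^*ds\le\sqrt nK_n(g)\le2\mathcal I$, where the last step uses $ng^*(n)\le\mathcal I$.

(2) In \eqref{Jlow} let first $\lambda\downarrow0$ and then $M\to\infty$. By \eqref{Q} we get $\liminf_{\lambda\downarrow0}J(\lambda)/\lambda\ge c_0\mathcal I$. Now \eqref{dual} with $\lambda=a/n$ gives $\liminf_nnB_n^2\ge ac_0\mathcal I-a^2$ for all $a>0$. The supremum over $a$ is $\mathcal I^2/6$.

It remains to prove the upper bound for $d=1$ and $\mathcal I<\infty$. The threshold scheme has $\Pi=\E(N-1)$. For $\varepsilon<1$, inequality \eqref{itoup} therefore gives
$$
(1-\varepsilon)J(\lambda)\le(c_0+\varepsilon)\lambda\mathcal I+\Theta.
$$
For fixed $M$, \eqref{Theta} shows that $\limsup_{\lambda\downarrow0}\Theta/\lambda\le CM\,\E\int_T^1|\Gamma|dt$ for every $T<1$, so $\Theta/\lambda\to0$. Letting $M\to\infty$ afterwards, we conclude that $J(\lambda)/\lambda\to c_0\mathcal I$.

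For each $\lambda$ choose a scheme of cost at most $J(\lambda)+\lambda^2$, and put $x_\lambda:=B^2/\lambda$ and $y_\lambda:=\lambda\E(N-1)$. These numbers stay bounded as $\lambda\downarrow0$, and $x_\lambda+r^2y_\lambda\ge J(r\lambda)/\lambda$ for $r>0$. So every limit point $(x,y)$ satisfies $x+r^2y\ge rc_0\mathcal I$ for all $r>0$, with equality at $r=1$. Differentiating at $r=1$ gives $x=y=\mathcal I/\sqrt6$.

Finally, fix $a>\mathcal I/\sqrt6$ and take $\lambda=a/n$. For large $n$ we have $\E N=1+ny_\lambda/a\le n$, and hence $nB_n^2\le ax_\lambda\to a\mathcal I/\sqrt6$. Let $a\downarrow\mathcal I/\sqrt6$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{rates}]
We may replace $e_n$ by $K_n=K_n(\varphi)$. Note that $K_n\ge\sqrt n\,\varphi^*(n)$ and $1<p<2$. In both cases $\varphi\in L_2$, so $\varphi^*(s)\le\|\varphi\|_{L_2}s^{-1/2}$, which takes care of the range $s\le2$.

(1) Necessity follows from these observations, and sufficiency by inserting $\varphi^*(s)\le Cs^{-1/p}$ into \eqref{K}.

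(2) Only the necessity of the lower bound for $\varphi^*$ is left. For $0<\delta<1$, split the integrals in \eqref{K} at $\delta n$ and $n/\delta$. By (1),
$$
K_n\le C\big(\delta^{(1-\beta)/2}+\delta^{\beta/2}\big)n^{-\beta/2}+2\sqrt{n/\delta}\,\varphi^*(\delta n)
$$
with $C$ independent of $\delta$ and $n$. For a small fixed $\delta$ this bounds $n^{1/p}\varphi^*(\delta n)$ from below, and monotonicity of $\varphi^*$ gives the claim.

(3) The series is $\sum_n(K_n/\sqrt n)^p$, which dominates $\sum_n\varphi^*(n)^p$. Conversely, let $\varphi\in L_p$. The first term of \eqref{K} is handled by Hardy's inequality. For the second, $p/2<1$ gives
\begin{align*}
\sum_n\Big(\frac1n\int_n^\infty\varphi^*(s)^2ds\Big)^{p/2}&\le\sum_{j\ge0}2^{j(1-p/2)}\sum_{i\ge j}2^{ip/2}\varphi^*(2^i)^p\\
&\le C\sum_{i\ge0}2^i\varphi^*(2^i)^p<\infty.\qedhere
\end{align*}
\end{proof}

\section{Application: Optimal approximation of one-dimensional stochastic integrals}

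We use the setting of \cite[Section 4]{S}. Let $d=1$ and $dX_t=\sigma(X_t)dW_t$ with $X_0$ constant. There are two cases:
\begin{enumerate}
\item[(a)] $X$ takes values in $\R$, $Y:=X$ and $\hat\sigma:=\sigma$;
\item[(b)] $X$ takes values in $(0,\infty)$, $Y:=\log X$ and $\hat\sigma(y):=e^{-y}\sigma(e^y)$.
\end{enumerate}
We assume that $\hat\sigma$ is smooth, bounded together with all its derivatives, and bounded below by a positive constant. Then $\sigma'$ and $\sigma\sigma''$ are bounded in both cases. Let $Z=f(X_1)=\hat f(Y_1)$, where $\hat f$ is a Borel function such that, for some $k>0$ and all $s>0$,
$$
\sup_ye^{-k|y|}\,\E\hat f^2(y+sW_1)<\infty.
$$
This covers all polynomially bounded $f$. If $X$ is $W$ or the geometric Brownian motion, we assume only that $Z=f(X_1)\in L_2$.

Let $F$, $\Gamma$ and $H$ be as in the introduction. We use the following standard facts, see \cite{GG04,GH}. The function $F$ is smooth for $t<1$ and solves $F_t+\frac12\sigma^2F_{xx}=0$. One has $Z=\E Z+\int_0^1F_x(t,X_t)dX_t$ with $\E\int_0^1(\sigma F_x)^2(t,X_t)dt<\infty$, and $\E\sup_{t\le T}\Gamma_t^2<\infty$ for $T<1$. These facts follow from the Gaussian bounds for the transition density of $Y$ and its derivatives, and for the (geometric) Brownian motion from the Hermite expansion.

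In \eqref{err} we admit the weights for which the approximating sum is a square integrable It\^o integral, that is,
\begin{equation}\label{adm}
\E\sum_{i=1}^N\int_{\tau_{i-1}}^{\tau_i}|\sigma(X_t)v_{i-1}|^2dt<\infty.
\end{equation}
For $\tau\in\mathcal T_n$ let $a_X(Z,\tau)$ be the infimum of \eqref{err} over these weights.

\begin{theorem}[{\cite[Lemma 3.2]{GG04}, \cite[Lemma 3.10]{GH}; see \cite[Theorem 4.4]{S}}]\label{known}
There is $c=c(\sigma)$ such that $a_X(Z,\tau)\sim_cA(H,\tau)$ for all deterministic nets $\tau$.
\end{theorem}

\begin{corollary}\label{app}
Let $h(t)=(1-t)\|\Gamma_t\|_{L_2}$ and $g=(1-t)|\Gamma_t|$. There is $c=c(\sigma)$ such that
$$
a_n^X(Z)\sim_cK_n(h)\quad(n\ge1),\qquad b_n^X(Z)\sim_cK_n(g)\quad(n\ge2).
$$
Moreover, in $[0,\infty]$,
$$
\lim_{n\to\infty}\sqrt n\,b_n^X(Z)=\frac1{\sqrt6}\int_0^1\E|(\sigma^2F_{xx})(t,X_t)|\,dt.
$$
\end{corollary}

\begin{proof}
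We have $\Gamma_t=-2F_t(t,X_t)$, and $F_t$ solves the same equation as $F$. So $\Gamma$ is a local martingale, and by the maximal bound above it is a square integrable martingale on each $[0,T]$. In particular $H$ is increasing, and the first equivalence follows from Theorems \ref{known} and \ref{main1}. Theorem \ref{known} for the net $\{0,1\}$ completes the proof of (T1).

Let $\Delta_t:=F_x(t,X_t)$ and $\Sigma_t:=\sigma(X_t)$. Differentiating the equation for $F$ shows that $u:=\sigma(F_x-v)$ satisfies
$$
u_t+\tfrac12\sigma^2u_{xx}=\tfrac12\sigma\sigma''u,\qquad\sigma u_x=\sigma^2F_{xx}+\sigma'u.
$$
Thus (T2) holds with $\kappa^0=\frac12(\sigma\sigma'')(X)$ and $\kappa^1=\sigma'(X)$. Condition \eqref{adm} is equivalent to $B(\tau,v)<\infty$, and then \eqref{err} equals $B(\tau,v)$ by It\^o's isometry. Hence $b_n^X(Z)=B_n$, and Theorem \ref{main2} applies.
\end{proof}

The result of \cite{GG06} says that random nets do not improve on the rate $n^{-1/2}$. We now show that they can improve a slower rate, even if the number of steps is bounded on every path and $W$ is observed only once to choose the net.

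\begin{example}\label{ex}
For every sequence $\epsilon_n\downarrow0$ there is a smooth convex $f$ with $Z=f(W_1)\in L_2$ such that
\begin{enumerate}
\item $a_n^W(Z)\ge\epsilon_n$ for all $n$;
\item for some $C$ and all $n$ there is a scheme with $N\le3n$ a.s.\ whose error \eqref{err} is at most $C/\sqrt n$.
\end{enumerate}
\end{example}

\begin{proof}
Let $\omega_k:=2^k$, let $(y_k)_{k\ge1}\in\ell_2$ be non-negative and decreasing, and put
$$
f(x):=\sum_{k\ge1}y_ke^{\omega_kx-\omega_k^2}.
$$
The variables $Z_k:=e^{\omega_kW_1-\omega_k^2}$ satisfy $\E Z_jZ_k=e^{-(\omega_j-\omega_k)^2/2}$. This matrix has bounded row sums, so $Z\in L_2$. We have $\Gamma=\sum_ky_k\Gamma^k$, where
$$
\Gamma^k_t:=\omega_k^2\,\E(Z_k|\mathcal F_t)>0,\qquad H_k(t):=\|\Gamma_t^k\|_{L_2}=\omega_k^2e^{-\omega_k^2(1-t)/2}.
$$

(1) If $1<4^k(1-t)\le4$, then $h(t)\ge y_k(1-t)H_k(t)\ge y_k/2$. These intervals are disjoint and have $\mu$-measure $\log4>1$. Hence $h^*(s)\ge y_k/2$ for $s<k$, and Corollary \ref{app} gives
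$$
a_n^W(Z)^2\ge\frac1{4c^2}\sum_{k>n}y_k^2.
$$
Every null sequence has a convex decreasing majorant that tends to zero. Take such a majorant $(\delta_n)_{n\ge0}$ of $(4c^2\epsilon_n^2)$ and put $y_k^2:=\delta_{k-1}-\delta_k$.

(2) The events $E_k:=\{|W_{1/2}-\omega_k|<\omega_k/4\}$ are disjoint. Write $\Gamma=\Gamma'+\Gamma''$ with
$$
\Gamma''_t:=1_{\{t\ge1/2\}}\sum_ky_k1_{E_k}\Gamma_t^k.
$$
For $t\ge\frac12$, under the probability with density $(\Gamma_t^k/H_k(t))^2$ the variable $W_{1/2}$ is normal with mean $\omega_k$ and variance $\frac12$. Therefore $\|1_{E_k^c}\Gamma_t^k\|_{L_2}\le\sqrt2\,\omega_k^2e^{-\omega_k^2/32}$. For $t<\frac12$ we have $H_k(t)\le\omega_k^2e^{-\omega_k^2/4}$. It follows that $C':=\sup_t\E(\Gamma'_t)^2<\infty$.

Since $\int_0^1H_k\,dt\le2$, the net $\tau^{(k)}\in\mathcal T_n$ that equidistributes $H_k$ has $A^2(H_k,\tau^{(k)})\le2/n$. Our random net consists of the points $i/(2n)$, $0\le i\le2n$, together with the points of $\tau^{(k)}$ in $(\frac12,1)$ if $E_k$ occurs. Its points are stopping times, $N\le3n$, and the first point $t^+$ of the net after $t$ is $\mathcal F_t$-measurable. With $v_i=\Delta_{\tau_i}$ we have $D_s=\int_0^s1_{\{t^+>s\}}\Gamma_t\,dW_t$. By It\^o's isometry and Fubini's theorem,
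\begin{align*}
B^2(\tau,v)=\E\int_0^1(t^+-t)\Gamma_t^2\,dt&\le\frac{C'}n+2\sum_ky_k^2A^2(H_k,\tau^{(k)})\\
&\le\frac1n\Big(C'+4\sum_ky_k^2\Big).\qedhere
\end{align*}
\end{proof}

\section{Application: Approximation of $d$-dimensional stochastic integrals}

Let $X$ be the $d$-dimensional Brownian motion $W$, or let $X^k_t=e^{W_t^k-t/2}$ for $k=1,\dots,d$. Then $dX=\sigma(X)dW$, where $\sigma(x)$ is the identity matrix or $\operatorname{diag}(x)$, respectively. For $Z=f(X_1)\in L_2$ and $F(t,x)=\E(Z|X_t=x)$ put
$$
\Delta_t:=\nabla F(t,X_t),\qquad\Sigma_t:=\sigma(X_t),\qquad\Gamma_t:=\Sigma_t\nabla^2F(t,X_t)\Sigma_t.
$$
Define $b_n^X(Z)$ by \eqref{err} and \eqref{adm}, with scalar products in \eqref{err}. Let $a_n^{\mathrm{sim}}(Z)$ be the infimum of \eqref{err} over $\tau\in\mathcal T_n$ for the weights $v_i=\Delta_{t_i}$. By \cite[Theorem 1.4]{GT}, the error for these weights along a deterministic net $\tau$ is equivalent to $A(H,\tau)$ with an absolute constant, where $H(t)=(\E|\Gamma_t|^2)^{1/2}$.

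\begin{theorem}
Let $h=(1-t)H(t)$ and $g=(1-t)|\Gamma_t|$. There is an absolute constant $c$ such that, for all $d\ge1$, all $Z=f(X_1)\in L_2$ and all $n\ge2$,
$$
a_n^{\mathrm{sim}}(Z)\sim_cK_n(h)\qquad\text{and}\qquad b_n^X(Z)\sim_cK_n(g).
$$
In particular, $b_n^X(Z)=O(n^{-1/2})$ if and only if $\E\int_0^1|\Gamma_t|dt<\infty$.
\end{theorem}

\begin{proof}
Write $F(t,X_t)=\tilde F(t,W_t)$, where $\tilde F$ solves the backward heat equation. By the Hermite expansion, every spatial derivative of $\tilde F$, evaluated at $(t,W_t)$, is a square integrable martingale on each $[0,T]$, $T<1$. In both cases $\Sigma\Delta=\nabla\tilde F$.

For the Brownian motion, $\Gamma=\nabla^2\tilde F$ and $dD=\Gamma\,dW$. For the geometric Brownian motion, $\Gamma=\nabla^2\tilde F-\operatorname{diag}(\nabla\tilde F)$ and $D^k=\partial_k\tilde F-v^kX^k$, so that
$$
dD^k=(\Gamma\,dW)^k+D^kdW^k.
$$
Thus $\Gamma$ is a martingale, $H$ is increasing, and (T2) holds with $L=1$. The integrability in (T1) is the quoted result of \cite{GT} for the net $\{0,1\}$. As in Corollary \ref{app} we have $b_n^X(Z)=B_n$, and Theorems \ref{main1} and \ref{main2} apply.
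\end{proof}

\begin{remark}
Two questions are not settled here. For $d\ge2$ we do not identify the limit of $\sqrt n\,b_n^X(Z)$; the results of \cite{GL} suggest that it requires ellipsoidal thresholds. Under the pathwise constraint $N\le n$ the optimal error lies between $b_n^X(Z)$ and $a_n^X(Z)$, and by Example \ref{ex} it can be much smaller than $a_n^X(Z)$, but we have no general formula for it.
\end{remark}

\end{document}
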